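\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.1cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmrk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{Well-posedness of Galbrun's equation for unsteady flows\\ through Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galbrun's equation governs the Lagrangian displacement of the particles in a perturbed compressible flow.
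H\"agg and Berggren proposed to construct its solutions from those of the linearized Euler equations.
They treated steady background flows tangential to a $C^{1,1}$ boundary, and left open whether the resulting displacement is regular enough to solve Galbrun's equation and what to do at an inflow boundary.
We settle both questions.
We prove existence, uniqueness, and an energy estimate for finite energy solutions of an initial--boundary value problem for Galbrun's equation, assuming only Lipschitz regularity of the domain and of the background flow.
The flow may be unsteady, and it may enter and leave through subsonic openings that meet the wall along edges.
The main step is the identity of weak and strong solutions of the linearized Euler equations in such domains.
We also identify inflow data for the displacement that enforce the ``no resonance'' condition, and we show that this condition can be met however the background flow crosses the boundary.
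\end{abstract}

\section{Introduction}

Small perturbations of an inviscid compressible flow can be described by the linearized Euler equations or by Galbrun's equation~\cite{Ga31}, whose only unknown is the Lagrangian displacement $w$.
Consider a homentropic background flow with velocity $u$, density $\rho$, pressure $p$, and speed of sound $c$, and let $D=\partial_t+u\cdot\nabla$.
With a perturbing force density $f$, Galbrun's equation can be written~\cite{HB}
\begin{equation}
\rho Dv-\nabla\big(c^2\nabla\cdot(\rho w)\big)+\rho(v\cdot\nabla)u+\frac{\nabla p}{\rho}\nabla\cdot(\rho w)=\rho f,
\qquad v=Dw-(w\cdot\nabla)u .
\label{eq:G}
\end{equation}
Here $v$ is the Eulerian perturbation of the velocity.
Conversely, let $(v,\delta\rho)$ solve the linearized Euler equations, and determine $w$ from the second relation in~\eqref{eq:G}.
Then $w$ solves Galbrun's equation if
\begin{equation}
\delta\rho+\nabla\cdot(\rho w)=0 ,
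\label{eq:noRes}
\end{equation}
which, following Godin~\cite{Go97}, is called the ``no resonance'' condition.

Our main result, Theorem~\ref{th:main}, states that an initial--boundary value problem for equation~\eqref{eq:G} is well-posed in the energy space.
The domain and the background flow are merely Lipschitz.
The flow may be unsteady and rotational, and it may pass through an inlet and an outlet, as in a truncated duct.
It must be subsonic at these openings, but its Mach number is arbitrary elsewhere.

\subsection{Previous works on Galbrun's equation and on domains with edges}

For the time harmonic equation, Bonnet-Ben Dhia et al.~\cite{BMMPP} analyzed a regularized formulation in two dimensions, and Halla and Hohage~\cite{HH} proved well-posedness of the damped equation for essentially subsonic flows.
Bensalah, Joly, and Mercier~\cite{BJM} studied the related time harmonic Goldstein equations.
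In the time domain, well-posedness is known for a uniform subsonic flow in a rigid two-dimensional duct~\cite{BBJ}.

The closest work, and to our knowledge the most general one in the time domain, is that of H\"agg and Berggren~\cite{HB}.
For steady flows tangential to a $C^{1,1}$ boundary, they prove that the linearized Euler equations with an admittance condition are well-posed and that the displacement is well-defined.
For unsteady tangential flows and an admittance bounded away from zero, they prove an a priori estimate for sufficiently regular solutions of equation~\eqref{eq:G}.
They point out that their regularity does not allow them to conclude that condition~\eqref{eq:noRes} propagates, so existence for Galbrun's equation remains conditional.
They also ask whether inflow data for $w$ can be chosen so that this condition holds.
Theorems~\ref{th:noRes}--\ref{th:main} answer these questions, and Theorem~\ref{th:Euler} extends their result on the linearized Euler equations to unsteady flows, Lipschitz domains, and open boundaries.

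The theory of symmetric positive systems used in~\cite{HB} requires a smooth boundary on which the boundary matrix has constant rank~\cite{Ra85}.
Both requirements fail where an opening meets a wall, and at corners weak solutions need not be strong or unique~\cite{Os74}.
Positive results are known for particular configurations.
Gazzola and Secchi~\cite{GS} solve inflow--outflow problems for the Euler equations in a rectangular cylinder by reflection.
Huang and Temam~\cite{HT} treat two-dimensional systems in a rectangle, with nonsingular coefficient matrices.
Guo and Wang~\cite{GW} construct regular solutions in two-dimensional magnetohydrodynamics under conditions on the corner angles.
We know of no result that covers the Lipschitz ducts considered here.

Several of our tools are borrowed.
The route to Galbrun's equation through the linearized Euler equations is that of~\cite{HB}.
Lemma~\ref{lem:abstract} is von Neumann's deficiency argument, in the language of indefinite inner products~\cite{Ph59,AB10,ES}.
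The potential in Lemma~\ref{lem:aux} is familiar from Goldstein's splitting~\cite{Go78}, and the regularization in time used there follows Lions and Magenes~\cite[Chapter~3]{LM}.
What we add is the observation that one auxiliary boundary condition is dissipative for the Euler system and also reduces the question of uniqueness to a scalar wave equation.
Together with time reversal, this shows that all weak solutions are strong, without any smoothing along the boundary.

\section{The initial--boundary value problem}
\label{sec:problem}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$ and outward unit normal $n$.
Let $0<\tau<\infty$, $Q=\Omega\times(0,\tau)$, and $\Sigma=\Gamma\times(0,\tau)$.
We write $u_n=n\cdot u$, $v_n=n\cdot v$, and $(\nabla u)w=(w\cdot\nabla)u$.
The norm of $L^2(\Omega)$ is $\|\cdot\|$, and $C(L^2)$ and $L^1(L^2)$ are the spaces of continuous and of integrable functions from $[0,\tau]$ to $L^2(\Omega)$, scalar or vector valued.

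\begin{itemize}
\item[(A1)] The fields $u,\rho,c$ are Lipschitz on $\bar Q$, $\rho$ and $c$ are positive there, $\partial_t\rho+\nabla\cdot(\rho u)=0$, and $\nabla p=c^2\nabla\rho$.
\item[(A2)] There is a bounded Lipschitz domain $\Omega'\supset\Omega$ such that $u$ has a Lipschitz extension to $\overline{\Omega'}\times[0,\tau]$ that is tangential to $\partial\Omega'$.
The \emph{wall} is $\Gamma_0=\Gamma\cap\partial\Omega'$.
The remainder $\Gamma\cap\Omega'$ is the union of an \emph{inlet} $\Gamma_-$ and an \emph{outlet} $\Gamma_+$ with disjoint closures.
For some $\kappa>0$ and all $t$, we have $\pm u_n\ge\kappa$ almost everywhere on $\Gamma_\pm$, and $|u|<c$ on $\overline{\Gamma_\pm}$.
\end{itemize}
Thus $\Omega$ arises by truncating a larger domain, and $u_n=0$ almost everywhere on $\Gamma_0$.
The extension of $u$ need not solve any equation.
The \emph{openings} $\Gamma_\pm$ may be empty, and the choice $\Omega'=\Omega$ covers all tangential flows.
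Another example is a duct $\Omega_0\times(0,1)$ with a Lipschitz cross section $\Omega_0$, carrying a flow that is tangential to the lateral boundary and is subsonic, with positive axial component, at both ends.
In that case $u$ is extended by reflection and a cutoff.
We set $\Sigma_0=\Gamma_0\times(0,\tau)$ and $\Sigma_\pm=\Gamma_\pm\times(0,\tau)$.

Let $r=-c\rho^{-1}\nabla\cdot(\rho w)$.
We supply equation~\eqref{eq:G} with the conditions
\begin{subequations}\label{eq:IBC}
\begin{align}
w=w_\I,\quad v&=v_\I &&\text{in $\Omega$ at $t=0$},\label{eq:IC}\\
Yr-v_n&=g &&\text{on }\Sigma,\label{eq:BC1}\\
v-v_nn&=g_T &&\text{on }\Sigma_-,\label{eq:BC2}\\
u_nw-(n\cdot w)u&=0 &&\text{on }\Sigma_-.\label{eq:BC3}
\end{align}
\end{subequations}
Condition~\eqref{eq:BC1} is the admittance condition of~\cite{HB}.
Condition~\eqref{eq:BC2} prescribes the tangential velocity at the inlet, and condition~\eqref{eq:BC3} says that the displacement is parallel to the flow there.
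\begin{itemize}
\item[(A3)] On $\Gamma_0\times[0,\tau]$, the admittance $Y$ is nonnegative and Lipschitz, and it vanishes near $\overline{\Gamma_-\cup\Gamma_+}$.
On $\Sigma_\pm$, it is bounded and measurable, and $2cY+u_n(1+Y^2)\ge\kappa$.
\end{itemize}
After decreasing $\kappa$, the last inequality holds for the characteristic condition $Y=1$, for every $Y\ge0$ on the outlet, and for $Y=-u_n/c$ on the inlet.
Assumptions (A1)--(A3) are in force throughout, except in Theorem~\ref{th:general}.

\subsection{The first order system and its boundary values}

For $\xi=(v,r)$ define
\[
P\xi=\big(Dv+\nabla(cr),\;Dr+c\rho^{-1}\nabla\cdot(\rho v)\big),\qquad
K\xi=\big((\nabla u)v,\;-c^{-1}(Dc)\,r\big).
\]
With $r=c\,\delta\rho/\rho$, the linearized Euler equations read
\begin{equation}
(P+K)\xi=(f,0).
\label{eq:Euler}
\end{equation}
The second component is $c/\rho$ times the conservation law $\partial_t\delta\rho+\nabla\cdot(\rho v+u\,\delta\rho)=0$.
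Under condition~\eqref{eq:noRes}, the first component is equation~\eqref{eq:G} divided by $\rho$.
By conservation of mass, Lipschitz fields $\xi$ and $\eta$ satisfy Green's formula
\begin{equation}
\int_Q\rho\,(P\xi\cdot\eta+\xi\cdot P\eta)=\Big[\int_\Omega\rho\,\xi\cdot\eta\Big]_{t=0}^{t=\tau}+\int_\Sigma\rho\,\eta\cdot A_n\xi,
\qquad A_n\xi=(u_nv+crn,\;u_nr+cv_n).
\label{eq:Green}
\end{equation}

Let $\Sigma_Y$ be the part of $\Sigma_0$ where $Y>0$.
An element of the Hilbert space $\cB$ consists of a field $\xi^*=(v^*,r^*)$ on $\Sigma_-\cup\Sigma_+$ and a pair $(v_n^*,r^*)$ on $\Sigma_Y$, with
\[
\|\xi^*\|_\cB^2=\int_{\Sigma_-\cup\Sigma_+}|\xi^*|^2+\int_{\Sigma_Y}\big(Y^{-1}|v_n^*|^2+Y|r^*|^2\big)<\infty .
\]
We put $v_n^*=0$ on $\Sigma_0\setminus\Sigma_Y$, where $r^*$ plays no role.
The boundary term in formula~\eqref{eq:Green} defines a bounded symmetric form on $\cB$.
For $\eta^*=(\psi^*,\sigma^*)$ it is
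\[
b(\xi^*,\eta^*)=\int_{\Sigma_-\cup\Sigma_+}\rho\,\eta^*\cdot A_n\xi^*+\int_{\Sigma_Y}\rho c\,(r^*\psi_n^*+\sigma^*v_n^*).
\]
A subscript $t$, as in $\cB_t$ and $b_t$, restricts the integrals to the time interval $(0,t)$.

The space $\cD$ of \emph{test fields} consists of the Lipschitz fields $\eta=(\psi,\sigma)$ on $\bar Q$ such that $|\psi_n|\le CY$ almost everywhere on $\Sigma_0$ for some $C$.
Their restrictions to $\Sigma$ belong to $\cB$.
Let $\xi\in C(L^2)$ and $P\xi\in L^1(L^2)$.
We say that $\xi^*\in\cB$ is the \emph{boundary value} of $\xi$ if formula~\eqref{eq:Green}, with last term $b(\xi^*,\eta)$, holds for all $\eta\in\cD$.

There is at most one boundary value.
Indeed, test fields supported near a point of an opening determine $A_n\xi^*$ there, and $A_n$ is invertible.
The fields $(0,\sigma)$ then determine $v_n^*$ on the wall.
Finally, let $Y_0$ be a Lipschitz extension of $Y|_{\Sigma_0}$ to $\bar Q$ that vanishes near the openings.
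The fields $(Y_0\psi,0)$, with $\psi$ Lipschitz, determine $Yr^*$ on the wall.

If $\xi$ solves the second equation in~\eqref{eq:Euler}, the choice $\eta=(0,\chi/c)$ gives
\begin{equation}
\int_Q(\rho v\cdot\nabla\chi+\delta\rho\,D\chi)+\int_\Omega(\delta\rho\,\chi)\big|_{t=0}=\int_\Sigma\rho j^*\chi,
\qquad j^*=v_n^*+\frac{u_n}{c}r^*,
\label{eq:mass}
\end{equation}
for all Lipschitz $\chi$ that vanish at $t=\tau$.
The quantity $\rho j^*\in L^2(\Sigma)$ is the perturbation of the outward mass flux.

\subsection{Finite energy solutions}

For smooth $\chi$ we have
\begin{equation}
\nabla D\chi=D\nabla\chi+(\nabla u)^T\nabla\chi ,
\label{eq:comm}
\end{equation}
and by density the same holds in the sense of distributions for $\chi\in H^1_{\rm loc}$.
Suppose that $w$, $v=Dw-(\nabla u)w$, and $\delta\rho=-\nabla\cdot(\rho w)$ are square integrable.
Testing the definition of $v$ with $\rho\nabla\chi$, $\chi\in C_0^\infty(Q)$, gives
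$\int_Q\rho v\cdot\nabla\chi=-\int_Q\rho w\cdot\nabla D\chi=-\int_Q\delta\rho\,D\chi$.
Hence the second equation in~\eqref{eq:Euler} holds automatically, and $w$ solves equation~\eqref{eq:G} precisely when $\xi=(v,r)$ solves equation~\eqref{eq:Euler}.

The set $O=(\Omega'\setminus\Gamma_+)\times(-\infty,\tau)$ is open.
Functions with compact support in $O$ vanish on the wall and on the outlet, but not necessarily on the inlet or at $t=0$.
We say that $w^*\in C([0,\tau];L^2(\Gamma_-)^d)$ is the \emph{inlet value} of $w$ if
\begin{align}
-\int_Q\rho w\cdot\big(D\psi+(\nabla u)^T\psi\big)+\int_{\Sigma_-}\rho u_n\,w^*\cdot\psi&=\int_Q\rho v\cdot\psi+\int_\Omega(\rho\psi)\big|_{t=0}\cdot w_\I ,
\label{eq:W1}\\
\int_\Omega(\rho w\cdot\nabla\zeta-\delta\rho\,\zeta)&=\int_{\Gamma_-}\rho\,(n\cdot w^*)\,\zeta\qquad(0\le t\le\tau)
\label{eq:W2}
\end{align}
for all Lipschitz $\psi$ with compact support in $O$ and all $\zeta\in C_0^\infty(\Omega'\setminus\Gamma_+)$.
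These are Green's formulas for the two derivatives of $w$ that are controlled by the energy.

\begin{defn}
A \emph{finite energy solution} of problem~\eqref{eq:G}, \eqref{eq:IBC} is a field $w\in C(L^2)$ such that $v,r\in C(L^2)$, equation~\eqref{eq:G} holds in the sense of distributions, the initial conditions~\eqref{eq:IC} hold, and $\xi=(v,r)$ and $w$ have a boundary value and an inlet value that satisfy conditions~\eqref{eq:BC1}--\eqref{eq:BC3}.
\end{defn}

We make the following assumptions on the data.
\begin{itemize}
\item[(D1)] $f\in L^1(L^2)$, the field $g_T$ is tangential on $\Sigma_-$ and zero elsewhere, and $\xi^\circ=(g_T-gn,0)$ belongs to $\cB$.
In particular, $g=0$ where the wall is rigid.
\item[(D2)] $v_\I$, $w_\I$, and $r_\I=-(c/\rho)\nabla\cdot(\rho w_\I)$ belong to $L^2(\Omega)$, and the normal trace $\mu_\I$ of $\rho w_\I$ on the inlet belongs to $L^2(\Gamma_-)$.
Here $\rho$ and $c$ are taken at $t=0$.
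\end{itemize}
Every $r_\I\in L^2(\Omega)$ arises from such a $w_\I$.
It suffices to let $\rho w_\I$ be the gradient of a solution to Poisson's equation in a ball containing $\bar\Omega$.

\section{Preliminaries}

\subsection{An abstract framework}

Let $\cH$ be a real Hilbert space with a form $[\bx,\by]=(\mathcal J\bx,\by)_\cH$, where $\mathcal J$ is bounded, self-adjoint, and boundedly invertible.
We write $[\perp]$ for orthogonal complements with respect to this form.
Let $\cS$ be a subspace on which the form vanishes, and let $\cW=\cS^{[\perp]}$.
A closed subspace $\cN$ is called \emph{admissible} if $[\bx,\bx]\gtrsim\|\bx\|_\cH^2$ on $\cN$ and $\cH=\cN+\cM$ for some subspace $\cM$ on which $[\bx,\bx]\le0$.

\begin{lem}\label{lem:abstract}
\textup{(a)} If $\cW\cap\cN=\{0\}$ for one admissible $\cN$, then $[\bx,\bx]\le0$ on $\cW$.

\textup{(b)} If $[\bx,\bx]=0$ on $\cW$, then $\cW=\bar\cS$, and $\cH=\cW\oplus\cN$ for every admissible $\cN$.
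\end{lem}

\begin{proof}
Let $\cN$ be admissible.
By the Riesz representation theorem, $\cH=\cN\oplus\cN^{[\perp]}$ with bounded projections, and we write $\bx=\bx_++\bx_-$ accordingly.
Given $\by\in\cN^{[\perp]}$, choose $\bx\in\cN$ with $\by-\bx\in\cM$.
Then $[\by,\by]+[\bx,\bx]\le0$, so the form is nonpositive on $\cN^{[\perp]}$.
Put $|\bx_\pm|=(\pm[\bx_\pm,\bx_\pm])^{1/2}$.
For $\by\in\cN^{[\perp]}$, the invertibility of $\mathcal J$ and the Cauchy--Schwarz inequality give
$\|\by\|_\cH\lesssim\sup_{\|\bx\|_\cH=1}|[\by,\bx_-]|\lesssim|\by|$.
Thus $|\cdot|$ is an equivalent Hilbert norm on each of the two summands.

(a) An element of $\cN$ that is orthogonal to $\bs_+$ for all $\bs\in\cS$ lies in $\cW$ and hence vanishes.
The elements $\bs_+$ are therefore dense in $\cN$.
For $\bx\in\cW$ and $\bs\in\cS$,
\[
[\bx_+,\bs_+]=-[\bx_-,\bs_-]\le|\bx_-|\,|\bs_-|=|\bx_-|\,|\bs_+| .
\]
It follows that $|\bx_+|\le|\bx_-|$.

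(b) By polarization, $\cW\subset\cW^{[\perp]}=\bar\cS\subset\cW$.
Since $|\bx_+|=|\bx_-|$ on $\cW$, the map $\bx\mapsto\bx_-$ from $\cW$ to $\cN^{[\perp]}$ is injective with closed range.
If $\by\in\cN^{[\perp]}$ is orthogonal to this range, then $\by\in\cW^{[\perp]}=\cW$, so $|\by|=0$.
The map is thus bijective, which means that $\cH=\cW\oplus\cN$.
\end{proof}

\subsection{Propagation along the background flow}

We extend $u$ to a bounded Lipschitz field on $\R^d\times\R$ that is independent of $t$ for $t\le0$ and for $t\ge\tau$, and we denote its flow by $X_t$.
The facts about Lipschitz flows that we use are collected in Appendix~\ref{app}.
In particular, $X_t(\Omega')=\Omega'$.
A tilde denotes composition with the flow, and $G=\nabla X_t$.

Trajectories cross the openings strictly.
To see this, write $\Omega=\{\ell<0\}$ near a point of $\Gamma_+$, where $\ell=x_d-\gamma(x')$ in suitable coordinates and $\gamma$ is Lipschitz.
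Since $\nabla\ell$ does not depend on $x_d$, we have $u\cdot\nabla\ell\ge\kappa/2$ almost everywhere near that point.
The mollifications of $\ell$ satisfy the same inequality with $\kappa/4$, so $\ell$ increases strictly along every trajectory.
In the same way, trajectories pass through $\Gamma_-$ from the exterior of $\bar\Omega$ into $\Omega$.

Now follow a trajectory backward from a point of $O\cap\bar Q$.
It never meets the wall, and it cannot leave $\Omega$ through the outlet.
It therefore leaves $\bar Q$ through the inlet or through $t=0$, while remaining in $O$.
Consequently, $O$ is covered by \emph{tubes}
\[
\{(X_t(y),t)\mid y\in U,\ t_0<t<t_1\}\subset O,\qquad U\text{ a ball},
\]
whose \emph{bottom part} $t_0<t<t_0+\delta$ does not meet $\bar Q$ for some $\delta>0$.

\begin{lem}\label{lem:tubes}
Let $z,v\in L^2(O)^d$ and $z_0,h\in L^2(O)$ vanish outside $Q$, and let $\mu\in L^2(\Sigma_-)$.
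\begin{itemize}
\item[\textup{(a)}] If $Dz+Mz=0$ in $O$ for a bounded matrix field $M$, then $z=0$.
\item[\textup{(b)}] If $Dv+(\nabla u)^Tv+\nabla h=0$ in $O$, then $v=\nabla\phi$ and $h=-D\phi$ for some $\phi\in H^1(O)$ that vanishes outside $Q$.
\item[\textup{(c)}] Let $\Lambda(\theta)=\int_Q(z_0\theta+z\cdot\nabla\theta)+\int_{\Sigma_-}\mu\theta$.
If $\Lambda(D\chi)=0$ for all $\chi\in C_0^\infty(O)$, then $\Lambda(\theta)=0$ for all $\theta\in C_0^\infty(O)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) In a tube, formula~\eqref{eq:chain} gives $\partial_t\tilde z=-\tilde M\tilde z$, and $\tilde z$ vanishes in the bottom part.

(b) In a tube, formula~\eqref{eq:chain} gives $\partial_t(G^T\tilde v)+\nabla\tilde h=0$.
Hence $\tilde\phi_1=-\int_{t_0}^t\tilde h$ satisfies $\nabla\tilde\phi_1=G^T\tilde v$.
In the original variables, $\phi_1$ is an $H^1$ function on the tube, with $\nabla\phi_1=v$ and $\partial_t\phi_1=-B$, where $B=h+u\cdot v$.
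Thus $\partial_tv+\nabla B=0$ in every tube, and so in $O$.
Since $O$ is a cylinder, the function $\phi(x,t)=-\int_{-\infty}^tB(x,s)\,ds$ has the required properties.

(c) By the trace theorem, $|\Lambda(\theta)|\lesssim\|\theta\|_{L^2(Q)}+\|\nabla\theta\|_{L^2(Q)}$.
Suppose that $\chi$ and $D\chi$ are Lipschitz, with compact support in $O$.
By identity~\eqref{eq:comm}, $D\nabla\chi\in L^2$.
Friedrichs's lemma then shows that the mollifications of $\chi$ satisfy $D\chi_\eps\to D\chi$ and $\nabla D\chi_\eps\to\nabla D\chi$ in $L^2$.
Hence $\Lambda(D\chi)=0$.
By a partition of unity, we may assume that $\theta$ is supported in a tube.
Let $\tilde\chi(y,t)=-\zeta(t)\int_t^{t_1}\tilde\theta(y,s)\,ds$, where $\zeta$ is smooth, vanishes near $t_0$, and equals one for $t\ge t_0+\delta$.
Then $\chi$ is of the kind just considered, and $D\chi=\theta$ on $\bar Q$.
\end{proof}

\section{Construction of solutions to Galbrun's equation}

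We first solve the linearized Euler equations, then solve the transport equation for $w$, and finally choose the inlet value of $w$ so that the ``no resonance'' condition holds.

\subsection{Weak and strong solutions of the linearized Euler equations}
\label{sec:Euler}

Let $\cH$ be the space of tuples
\[
\bx=(\xi,F,\xi^0,\xi^\tau,\xi^*)\in L^2(Q)^{d+1}\times L^2(Q)^{d+1}\times L^2(\Omega)^{d+1}\times L^2(\Omega)^{d+1}\times\cB ,
\]
with the symmetric bilinear form determined by
\[
[\bx,\bx]=\int_\Omega\rho(\tau)|\xi^\tau|^2-\int_\Omega\rho(0)|\xi^0|^2+b(\xi^*,\xi^*)-2\int_Q\rho\,F\cdot\xi .
\]
The eigenvalues of $A_n$ are $u_n\pm c$ and $u_n$, the last with multiplicity $d-1$.
By (A2), they are bounded away from zero on the openings.
On $\Sigma_Y$, the form $b$ pairs $Y^{-1/2}v_n^*$ with $Y^{1/2}r^*$.
The corresponding operator $\mathcal J$ is therefore boundedly invertible.

Let $\cS$ consist of the tuples $(\eta,P\eta,\eta(0),\eta(\tau),\eta|_\Sigma)$ with $\eta\in\cD$.
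By formula~\eqref{eq:Green}, the form vanishes on $\cS$.
The elements of $\bar\cS$ are the \emph{strong} solutions of $P\xi=F$.
The elements of $\cW=\cS^{[\perp]}$, which satisfy Green's formula against all test fields, are the \emph{weak} solutions.
The space $\cW$ is invariant under the substitution $\xi\to e^{\lambda t}\xi$, $F\to e^{\lambda t}(F+\lambda\xi)$, with the corresponding change of $\xi^\tau$ and $\xi^*$.

We call a homogeneous boundary condition \emph{dissipative} if it reads $v_n=Yr$ on the wall and $\xi\in N(x,t)$ on the openings, where $N$ is a measurable family of subspaces, of dimension $1$ on $\Sigma_-$ and $d$ on $\Sigma_+$, on which $\xi\cdot A_n\xi\gtrsim|\xi|^2$ uniformly.
Such a condition defines a closed subspace $\cB_+\subset\cB$ on which $b$ is coercive.
For a bounded matrix field $M$ and $\lambda>\|M\|_\infty$, we claim that
\begin{equation}
\cN=\{\bx\in\cH\mid F=-(\lambda+M)\xi,\ \xi^0=0,\ \xi^*\in\cB_+\}
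\label{eq:N}
\end{equation}
is admissible.
Coercivity on $\cN$ is clear.
Define $\cB_-$ by $v_n=-Yr$ on the wall and by the negative spectral subspace of $A_n$ on the openings.
Counting dimensions, we see that this subspace is complementary to $N$.
The splitting $\xi=\xi_++\xi_-$ is uniformly bounded, since
\[
|\xi_+|^2+|\xi_-|^2\lesssim\xi_+\cdot A_n\xi_+-\xi_-\cdot A_n\xi_-=(\xi_+-\xi_-)\cdot A_n\xi .
\]
On the wall the splitting is $r_\pm=(r\pm v_n/Y)/2$.
Hence $\cB=\cB_++\cB_-$, and we may take $\cM=\{\bx\mid\xi=0,\ \xi^\tau=0,\ \xi^*\in\cB_-\}$.

We now introduce the auxiliary boundary condition
\begin{equation}
u_nv+crn=0\ \text{ on }\Sigma_-,\qquad
c^2v_n=u_n\,u\cdot v\ \text{ on }\Sigma_+,\qquad
v_n=Yr\ \text{ on }\Sigma_0 .
\label{eq:aux}
\end{equation}
It is dissipative.
The dimensions are correct, and
\[
\xi\cdot A_n\xi=\frac{c^2-u_n^2}{|u_n|}\,r^2\ \text{ on }\Sigma_-,\qquad
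\xi\cdot A_n\xi=u_n\Big(|\xi|^2+\frac{2r\,u\cdot v}{c}\Big)\ge\kappa\Big(1-\frac{|u|}{c}\Big)|\xi|^2\ \text{ on }\Sigma_+ .
\]
We also replace $K$ by $K'\xi=\big((\nabla u)^Tv,\,-c^{-1}(Dc)r\big)$.
These choices are made so that no vorticity is generated, either in the interior or at the inlet.

\begin{lem}\label{lem:aux}
If $\bx\in\cW$, $F=-K'\xi$, $\xi^0=0$, and $\xi^*$ satisfies condition~\eqref{eq:aux}, then $\bx=0$.
\end{lem}

\begin{proof}
\emph{Step 1: a potential.}
Let $h=cr$ and $h^*=cr^*$.
For test fields $(\Psi/\rho,0)$ that vanish at $t=\tau$, Green's formula reads
\begin{equation}
\int_Q\Big(v\cdot\big(D\Psi+\Psi\,\nabla\cdot u-(\nabla u)\Psi\big)+h\,\nabla\cdot\Psi\Big)=\int_\Sigma(u_nv^*+h^*n)\cdot\Psi .
\label{eq:mom}
\end{equation}
The right side vanishes for $\Psi\in C_0^\infty(O)^d$, by the inlet condition.
Hence Lemma~\ref{lem:tubes}(b) applies to the extensions of $v$ and $h$ by zero.
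We obtain $\phi\in H^1(Q)$ with $v=\nabla\phi$ and $h=-D\phi$, whose traces on $\Sigma_-$ and at $t=0$ vanish.

\emph{Step 2: a change of coordinates.}
By (A2) and (A3), there is a smooth function $\zeta_0(x)$ with values in $[0,1]$ that vanishes near $\overline{\Gamma_-\cup\Gamma_+}$ and equals one at all points where, at some time, $|u|\ge c$ in $\bar\Omega$ or $Y>0$ on the wall.
Let $a=\zeta_0u$.
Then $a$ is tangential to all of $\Gamma$, $a=u$ on $\Sigma_Y$, and $|u-a|<c$ on $\bar Q$.
By Lemma~\ref{lem:flow}, the flow $Z_t$ of $a$ preserves $\Omega$, and it is the identity near the openings.
In the rest of this proof, a tilde denotes composition with $Z_t$, and $G=\nabla Z_t$.
By the same lemma, the surface Jacobian $\omega$ of $Z_t$ and the field $\hat n=\omega\tilde n$ are \emph{time-Lipschitz}, that is, Lipschitz functions of $t$ with values in $L^\infty$.

For $t<0$, we extend the unknowns by zero and the coefficients by their values at $t=0$.
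Multiplication by a time-Lipschitz function is continuous on $H^{-1}((-1,\tau);L^2(\Gamma))$.
Time derivatives of traces will be understood in this space.

\emph{Step 3: the mass flux.}
Choose $\phi_k\in C^\infty(\bar Q)$ that vanish near $t=0$ and converge to $\phi$ in $H^1(Q)$.
By identity~\eqref{eq:comm}, the pair $(\nabla\phi_k,-D\phi_k)$ satisfies formula~\eqref{eq:mom} with its own boundary values.
The left sides converge, and therefore
\begin{equation}
\int_\Sigma(u_nv^*+h^*n)\cdot\Psi=\lim_{k\to\infty}\int_\Sigma(u_n\nabla\phi_k-nD\phi_k)\cdot\Psi .
\label{eq:lim}
\end{equation}
First take $\Psi=\chi u$, where the support of $\chi$ meets $\Gamma$ only in $\Gamma_+$.
Since $(u_n\nabla\phi_k-nD\phi_k)\cdot u=-u_n\partial_t\phi_k$, we find that $u_n(h^*+u\cdot v^*)=-u_n\partial_t\phi$ on the outlet.
The outlet condition in~\eqref{eq:aux} says that $c^2j^*=u_n(h^*+u\cdot v^*)$.
Hence $j^*=-c^{-2}u_n\partial_t\phi$ there.

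Next take $\Psi=Y_0\Psi'$, where $\Psi'$ is any Lipschitz field that vanishes at $t=\tau$.
On $\Sigma_Y$ we have $D\phi_k=(\partial_t+a\cdot\nabla)\phi_k$, which becomes $\partial_t\tilde\phi_k$ in the new coordinates.
Formula~\eqref{eq:lim} thus gives $\hat n\,(\tilde Y\tilde h^*+\tilde Y\partial_t\tilde\phi)=0$ on the wall.
Taking the scalar product with the time-Lipschitz field $\hat n/\omega^2$, we obtain $\tilde Y\tilde h^*=-\tilde Y\partial_t\tilde\phi$.
Since $j^*=Yh^*/c$ on the wall, the transformed mass flux $\Theta=\omega\tilde\rho\,\tilde j^*$ satisfies
\begin{equation}
\Theta=-\beta\,\partial_t\tilde\phi\quad\text{on }\Gamma_0\cup\Gamma_+,\qquad
\beta=\omega\tilde\rho\tilde Y/\tilde c\ \text{ on }\Gamma_0,\qquad\beta=\rho u_n/c^2\ \text{ on }\Gamma_+ .
\label{eq:flux}
\end{equation}
The coefficient $\beta$ is nonnegative and time-Lipschitz.

\emph{Step 4: the scalar wave equation.}
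Formula~\eqref{eq:mass} holds with zero initial term, and by density it holds for all $\chi\in H^1(Q)$ that vanish near $t=\tau$.
It reads
$\int_Q\rho\,(c^{-2}D\phi\,D\chi-\nabla\phi\cdot\nabla\chi)+\int_\Sigma\rho j^*\chi=0$.
We pass to the new coordinates and write $\varphi=\tilde\phi$, $\partial=(\partial_t,\nabla)$, and $z=\tilde u-\tilde a$.
The result is
\begin{equation}
\iint_\Omega\cA\,\partial\varphi\cdot\partial\chi+\iint_\Gamma\Theta\chi=0,\qquad
\cA=\begin{pmatrix}\alpha&e^T\\ e&-E\end{pmatrix},
\label{eq:wave}
\end{equation}
where the time integrals run over $(-1,\tau)$ and
\[
\alpha=\frac{\tilde\rho\det G}{\tilde c^2},\qquad e=\alpha G^{-1}z,\qquad
E=\tilde\rho\det G\;G^{-1}\Big(I-\frac{zz^T}{\tilde c^2}\Big)G^{-T}.
\]
The matrix $\cA$ is time-Lipschitz.
Since $|u-a|<c$ on $\bar Q$, both $\alpha$ and $E$ are uniformly positive.

Fix $0<\tau'<\tau$, and let $\theta(t)=e^{-\lambda t}\max(\tau'-t,0)^2$, so that $\theta'\le-\lambda\theta$.
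Let $J_\eps$ denote convolution in time with an even mollifier $k_\eps$ supported in $[-\eps,\eps]$, and put $\varphi_\eps=J_\eps\varphi$.
We insert $\chi=J_\eps(\theta\,\partial_t\varphi_\eps)$ into equation~\eqref{eq:wave}.
This function vanishes on the inlet.

For the volume term, write $J_\eps(\cA\partial\varphi)=\cA\partial\varphi_\eps+R_\eps$.
By Friedrichs's lemma, $R_\eps$ and $\partial_tR_\eps$ tend to zero in $L^2$ for $t<\tau'$.
An integration by parts in time then shows that $\iint R_\eps\cdot\partial(\theta\partial_t\varphi_\eps)\to0$.
Integrating by parts in the main term, we see that the terms containing $\theta'e$ cancel.
The volume term therefore tends to
\begin{equation}
\frac12\iint_\Omega\Big(\theta'\big(\alpha|\partial_t\varphi|^2+E\nabla\varphi\cdot\nabla\varphi\big)-\theta\,(\partial_t\cA)\,\partial\varphi\cdot\partial\varphi\Big).
\label{eq:vol}
\end{equation}

For the boundary term, formula~\eqref{eq:flux} gives $J_\eps\Theta=-\beta\partial_t\varphi_\eps+R'_\eps$ on $\Gamma_0\cup\Gamma_+$, where
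\[
R'_\eps(t)=\int\partial_s\big[k_\eps(t-s)(\beta(s)-\beta(t))\big]\,(\varphi(s)-\varphi(t))\,ds .
\]
Let $\varpi(\eps)=\sup_{|s|\le\eps}\|\varphi(\cdot+s)-\varphi\|_{L^2(\Gamma\times(-1,\tau'))}$.
The kernel above is bounded by $C/\eps$.
In the same $L^2$ norm we thus have $\|R'_\eps\|\lesssim\varpi(\eps)$, and likewise $\|\partial_t\varphi_\eps\|\lesssim\varpi(\eps)/\eps$.
On a Lipschitz domain, $\|\zeta\|^2_{L^2(\Gamma)}\lesssim\|\zeta\|\,\|\zeta\|_{H^1(\Omega)}$~\cite[Theorem~1.5.1.10]{Gr}.
Since $\varphi$ belongs to $H^1$ in space and time, its time increments are $O(\eps)$ in $L^2(L^2)$ and $o(1)$ in $L^2(H^1)$.
Hence $\varpi(\eps)^2=o(\eps)$, and the boundary term equals
\[
-\iint_{\Gamma_0\cup\Gamma_+}\beta\theta\,|\partial_t\varphi_\eps|^2+o(1)\le o(1).
\]
It follows that expression~\eqref{eq:vol} is nonnegative.
For large $\lambda$, however, it is at most $-\iint\theta|\partial\varphi|^2$.
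Thus $\partial\varphi=0$ for $t<\tau'$.
Since $\tau'$ is arbitrary, $\xi=0$ and $F=0$.
Test fields that vanish near $\Gamma$ now show that $\xi^\tau=0$, and the uniqueness of boundary values gives $\xi^*=0$.
\end{proof}

\begin{thm}\label{th:weakstrong}
Every weak solution is strong, that is, $\cW=\bar\cS$.
For $\bx\in\cW$, we have $\xi\in C(L^2)$, $\xi(0)=\xi^0$, $\xi(\tau)=\xi^\tau$, and
\begin{equation}
\int_\Omega\rho|\xi|^2\Big|_{t}+b_t(\xi^*,\xi^*)=\int_\Omega\rho|\xi|^2\Big|_{0}+2\int_0^t\!\!\int_\Omega\rho\,F\cdot\xi,\qquad0\le t\le\tau .
\label{eq:energy}
\end{equation}
Moreover, $\cH=\cW\oplus\cN$ for every subspace $\cN$ of the form~\eqref{eq:N}.
\end{thm}

\begin{proof}
Define $\cN$ by~\eqref{eq:N}, with $M=K'$ and with the auxiliary condition~\eqref{eq:aux}.
Multiplying by $e^{\lambda t}$ and applying Lemma~\ref{lem:aux}, we find that $\cW\cap\cN=\{0\}$.
By Lemma~\ref{lem:abstract}(a), $[\bx,\bx]\le0$ on $\cW$.

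Now reverse time, replacing $t$ by $\tau-t$ and $u$ by $-u$.
The hypotheses used so far are (A1), (A2), and the part of (A3) that concerns the wall.
They remain valid, with inlet and outlet interchanged.
Let $\mathsf R(v,r)=(-v,r)$, and let a check denote reflection in time.
The map
\[
(\xi,F,\xi^0,\xi^\tau,\xi^*)\mapsto(\mathsf R\check\xi,\,-\mathsf R\check F,\,\mathsf R\xi^\tau,\,\mathsf R\xi^0,\,\mathsf R\check\xi^*)
\]
takes $\cS$ onto its counterpart for the reversed flow and changes the sign of the form.
It therefore takes $\cW$ onto its counterpart, and we conclude that also $[\bx,\bx]\ge0$ on $\cW$.
Lemma~\ref{lem:abstract}(b) gives the first and the last assertion.

Identity~\eqref{eq:energy} holds on $\cS$.
Applied to differences, it shows that a sequence in $\cS$ that converges in $\cH$ has first components that converge in $C(L^2)$.
The remaining assertions follow by passing to the limit.
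\end{proof}

\begin{thm}\label{th:Euler}
Assume \textup{(D1)}, and let $\xi_\I\in L^2(\Omega)^{d+1}$.
Equation~\eqref{eq:Euler} has exactly one solution $\xi\in C(L^2)$ with $\xi(0)=\xi_\I$ that has a boundary value satisfying conditions~\eqref{eq:BC1} and~\eqref{eq:BC2}.
With $\nu=\|K\|_\infty$, it satisfies
\begin{equation}
\|\xi(t)\|+\|\xi^*\|_{\cB_t}\le Ce^{\nu t}\Big(\|\xi_\I\|+\int_0^t\|f(s)\|\,ds+\|\xi^\circ\|_{\cB_t}\Big).
\label{eq:estEuler}
\end{equation}
\end{thm}

\begin{proof}
If $v_n=Yr$ on an opening, then
\[
\xi\cdot A_n\xi=u_n|v-v_nn|^2+\big(2cY+u_n(1+Y^2)\big)r^2 .
\]
By (A3), the homogeneous versions of conditions~\eqref{eq:BC1} and~\eqref{eq:BC2} are therefore dissipative.
With the corresponding $\cB_+$, the inhomogeneous conditions say that $\xi^*-\xi^\circ\in\cB_+$.

Suppose first that $f\in L^2(Q)^d$, and define $\cN$ by~\eqref{eq:N} with $M=K$.
By Theorem~\ref{th:weakstrong}, there is an $\bx\in\cW$ with
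\[
\bx-\big(0,\,e^{-\lambda t}(f,0),\,\xi_\I,\,0,\,e^{-\lambda t}\xi^\circ\big)\in\cN .
\]
Multiplication by $e^{\lambda t}$ gives a solution.
Any solution defines an element of $\cW$ and thus satisfies identity~\eqref{eq:energy} with $F=(f,0)-K\xi$.
Since $\xi^*-\xi^\circ\in\cB_+$, we have $b_t(\xi^*,\xi^*)\ge C^{-1}\|\xi^*\|^2_{\cB_t}-C\|\xi^\circ\|^2_{\cB_t}$.
Gr\"onwall's inequality now gives estimate~\eqref{eq:estEuler}.
This estimate extends existence to $f\in L^1(L^2)$ by density.
It also gives uniqueness, since the difference of two solutions is a solution with zero data.
\end{proof}

\begin{rmrk}
In the setting of~\cite{HB}, this is the mild solution constructed there.
Indeed, the $C^1$ fields satisfying $v_n=Yr$ are dense in the domain of the generator~\cite[Theorem~4]{Ra85}.
They are test fields, and the graph norm controls their norm in $\cB$.
Classical solutions therefore have boundary values in our sense.
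By estimate~\eqref{eq:estEuler}, so do their limits, the mild solutions.
\end{rmrk}

\subsection{The transport equation for the displacement}

\begin{lem}\label{lem:transport}
Let $v\in L^2(Q)^d$, $w_\I\in L^2(\Omega)^d$, and $w^*\in L^2(\Sigma_-)^d$.
Exactly one $w\in L^2(Q)^d$ satisfies relation~\eqref{eq:W1}.
It belongs to $C(L^2)$, takes the initial value $w_\I$, and, with $\nu=\|\nabla u\|_\infty$, satisfies
\[
\|w(t)\|\le Ce^{\nu t}\Big(\|w_\I\|+\int_0^t\|v(s)\|\,ds+\|w^*\|_{L^2(\Gamma_-\times(0,t))}\Big).
\]
\end{lem}

\begin{proof}
The difference of two solutions, extended by zero, satisfies $Dw-(\nabla u)w=0$ in $O$.
It vanishes by Lemma~\ref{lem:tubes}(a).

For existence, we repeat the construction of Section~\ref{sec:Euler} with $D$ in place of $P$.
Green's formula~\eqref{eq:Green} then holds with $A_n=u_nI$.
We let all Lipschitz vector fields be test fields and take $\cB=L^2(\Sigma_-\cup\Sigma_+)^d$.
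The subspace $\cB_+$ consists of the fields that vanish on $\Sigma_-$, and $\cB_-$ of those that vanish on $\Sigma_+$.
The space~\eqref{eq:N} with $M=-\nabla u$ is admissible.
If $\bx\in\cW\cap\cN$, then its first component vanishes by Lemma~\ref{lem:tubes}(a), and Green's formula shows that the other components vanish too.
The proofs of Theorems~\ref{th:weakstrong} and~\ref{th:Euler} now apply, with $\mathsf R=I$.
They give a solution in $C(L^2)$ and the estimate.
\end{proof}

\subsection{Enforcing the ``no resonance'' condition}

Condition~\eqref{eq:BC3} says that
\begin{equation}
w^*=\frac{\mu\,u}{\rho u_n},\qquad\text{where }\mu=\rho\,n\cdot w^* .
\label{eq:wstar}
\end{equation}
One scalar function on the inlet thus remains to be chosen.
The right choice is the accumulated perturbation of the mass flux.

\begin{thm}\label{th:noRes}
Assume \textup{(D1)} and \textup{(D2)}.
Let $\xi$ be the solution in Theorem~\ref{th:Euler} with $\xi_\I=(v_\I,r_\I)$, and put $\delta\rho=\rho r/c$.
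For $\mu\in C([0,\tau];L^2(\Gamma_-))$, let $w$ be the solution in Lemma~\ref{lem:transport} with $w^*$ given by~\eqref{eq:wstar}.
Then relation~\eqref{eq:W2} holds if and only if $\mu=\hat\mu$, where
\begin{equation}
\hat\mu(t)=\mu_\I+\int_0^t\rho j^*\,ds .
\label{eq:mu}
\end{equation}
In that case, the ``no resonance'' condition~\eqref{eq:noRes} holds for all $t\in[0,\tau]$.
\end{thm}

\begin{proof}
Let $\chi\in C_0^\infty(O)$, and take $\psi=\nabla\chi$ in relation~\eqref{eq:W1}.
By formulas~\eqref{eq:comm} and~\eqref{eq:wstar},
\[
-\int_Q\rho w\cdot\nabla D\chi+\int_{\Sigma_-}\mu\,u\cdot\nabla\chi=\int_Q\rho v\cdot\nabla\chi+\int_\Omega(\rho w_\I\cdot\nabla\chi)\big|_{t=0}.
\]
By (D2), the last term equals $\int_\Omega(\delta\rho\,\chi)|_{t=0}+\int_{\Gamma_-}\mu_\I\chi|_{t=0}$.
By formula~\eqref{eq:mass}, the right side is therefore
\[
-\int_Q\delta\rho\,D\chi+\int_{\Sigma_-}\rho j^*\chi+\int_{\Gamma_-}\mu_\I\chi\big|_{t=0}=-\int_Q\delta\rho\,D\chi-\int_{\Sigma_-}\hat\mu\,\partial_t\chi .
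\]
Adding $\int_{\Sigma_-}\mu\,\partial_t\chi$ to both sides, we arrive at
\begin{equation}
\Lambda(D\chi)=\int_{\Sigma_-}(\mu-\hat\mu)\,\partial_t\chi,\qquad\text{where }
\Lambda(\theta)=\int_Q(\delta\rho\,\theta-\rho w\cdot\nabla\theta)+\int_{\Sigma_-}\mu\theta .
\label{eq:key}
\end{equation}
By continuity in time, relation~\eqref{eq:W2} is equivalent to the vanishing of $\Lambda$ on $C_0^\infty(O)$.
If $\mu=\hat\mu$, then $\Lambda$ vanishes by Lemma~\ref{lem:tubes}(c).
Conversely, if $\Lambda$ vanishes, then by density so does the left side of identity~\eqref{eq:key}.
Since $\chi$ need not vanish at $t=0$, the functions $\partial_t\chi$ are dense in $L^2(\Sigma_-)$, and so $\mu=\hat\mu$.
Finally, relation~\eqref{eq:W2} with $\zeta\in C_0^\infty(\Omega)$ is condition~\eqref{eq:noRes}.
\end{proof}

If no particular boundary condition is demanded of $w$, the geometric assumptions can be dropped.
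In the next theorem the flow may graze the boundary, and the inflow region may move.

\begin{thm}\label{th:general}
Assume only \textup{(A1)}.
Let $v,\delta\rho\in C(L^2)$ satisfy $\partial_t\delta\rho+\nabla\cdot(\rho v+u\,\delta\rho)=0$ in $Q$, and let $w_\I\in L^2(\Omega)^d$ satisfy condition~\eqref{eq:noRes} at $t=0$.
Then there is a $w\in C(L^2)$, depending linearly and continuously on $(v,\delta\rho,w_\I)$, such that $w(0)=w_\I$, $Dw-(\nabla u)w=v$, and condition~\eqref{eq:noRes} holds for all $t$.
In particular, every solution of the linearized Euler equations in $C(L^2)$ arises from a solution of Galbrun's equation.
\end{thm}

\begin{proof}
There is an extension operator $\mathcal E$ that is bounded both from $L^2(\Omega)^d$ to $L^2(\R^d)^d$ and from $H(\mathrm{div},\Omega)$ to $H(\mathrm{div},\R^d)$ (see also~\cite{HLZ}).
To construct it, localize by a partition of unity, and extend $q=(q',q_d)$ across the graph $x_d=\gamma(x')$ by the Piola reflection
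\[
\big(-q',\;q_d-2\nabla\gamma\cdot q'\big)\big(x',\,2\gamma(x')-x_d\big),
\]
which preserves the normal trace.

The field $q(t)=\rho(0)w_\I+\int_0^t(\rho v+u\,\delta\rho)\,ds$ is continuously differentiable in $L^2$, and $\nabla\cdot q=-\delta\rho$.
Extend $u$ to a bounded Lipschitz field with flow $X_t$, and put
\[
\varrho=-\nabla\cdot\mathcal Eq,\qquad S=\partial_t\mathcal Eq-u\varrho .
\]
These fields are continuous in time with values in $L^2(\R^d)$, and they equal $\delta\rho$ and $\rho v$ in $Q$.
They satisfy $\partial_t\varrho+\nabla\cdot(u\varrho+S)=0$ in all of $\R^d\times(0,\tau)$.
Define $m$ by
\[
(\det G)\,G^{-1}\tilde m=\mathcal Eq(0)+\int_0^t(\det G)\,G^{-1}\tilde S\,ds .
\]
Then $m$ is continuous in time with values in $L^2(\R^d)^d$, and differentiation gives $Dm+m\,\nabla\cdot u-(\nabla u)m=S$.
By conservation of mass, $w=m/\rho$ satisfies $Dw-(\nabla u)w=v$ in $Q$.

Let $\zeta$ be Lipschitz with compact support, and put $\chi(t)=\zeta\circ X_t^{-1}$.
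Since $D\chi=0$,
\[
\frac{d}{dt}\int_{\R^d}\varrho\chi=\int_{\R^d}S\cdot\nabla\chi=\int_{\R^d}(\det G)\,G^{-1}\tilde S\cdot\nabla\zeta=\frac{d}{dt}\int_{\R^d}m\cdot\nabla\chi .
\]
The integrals $\int\varrho\chi$ and $\int m\cdot\nabla\chi$ agree at $t=0$, and hence for all $t$.
For fixed $t$, $\chi(t)$ is an arbitrary Lipschitz function with compact support.
Thus $\nabla\cdot m=-\varrho$.
\end{proof}

\section{Well-posedness and an energy estimate for Galbrun's equation}

We can now assemble the main result.

\begin{thm}\label{th:main}
Assume \textup{(A1)--(A3)}.
For all data satisfying \textup{(D1)} and \textup{(D2)}, the initial--boundary value problem~\eqref{eq:G}, \eqref{eq:IBC} has exactly one finite energy solution.
For $0\le t\le\tau$, it satisfies
\begin{multline}
\|w(t)\|+\big\|\big(Dw-(w\cdot\nabla)u\big)(t)\big\|+\big\|\big(c\rho^{-1}\nabla\cdot(\rho w)\big)(t)\big\|+\|w^*(t)\|_{L^2(\Gamma_-)}+\|\xi^*\|_{\cB_t}\\
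\le Ce^{\nu t}\Big(\|w_\I\|+\|v_\I\|+\|r_\I\|+\|\mu_\I\|_{L^2(\Gamma_-)}+\int_0^t\|f(s)\|\,ds+\|\xi^\circ\|_{\cB_t}\Big).
\label{eq:est}
\end{multline}
The constants $C$ and $\nu$ depend only on $\kappa$, on upper and lower bounds for $\rho$ and $c$, on the suprema of $|u|$, $|\nabla u|$, and $|Dc|$, and on the supremum of $|Y|$ over the openings.
\end{thm}

\begin{proof}
Let $\xi=(v,r)$ be given by Theorem~\ref{th:Euler} with $\xi_\I=(v_\I,r_\I)$.
Define $w^*$ by formulas~\eqref{eq:wstar} and~\eqref{eq:mu}, and let $w$ be given by Lemma~\ref{lem:transport}.
Then $v=Dw-(\nabla u)w$.
By Theorem~\ref{th:noRes}, $r=-c\rho^{-1}\nabla\cdot(\rho w)$, and $w^*$ is the inlet value of $w$.
Hence $w$ is a finite energy solution.

Conversely, let $w$ be any finite energy solution.
As noted in Section~\ref{sec:problem}, the corresponding $\xi$ solves equation~\eqref{eq:Euler}, so it is determined by Theorem~\ref{th:Euler}.
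By condition~\eqref{eq:BC3}, $w^*$ has the form~\eqref{eq:wstar}.
Since relation~\eqref{eq:W2} holds, Theorem~\ref{th:noRes} determines $\mu$, and Lemma~\ref{lem:transport} then determines $w$.

Estimate~\eqref{eq:estEuler} bounds $v$, $r$, and $\xi^*$.
Formulas~\eqref{eq:wstar} and~\eqref{eq:mu} give
\[
\|w^*(t)\|_{L^2(\Gamma_-)}\lesssim\|\mu_\I\|_{L^2(\Gamma_-)}+t^{1/2}\|\xi^*\|_{\cB_t},
\]
and Lemma~\ref{lem:transport} bounds $w$.
Powers of $t$ are absorbed by increasing $\nu$.
All constants come from the energy identity and from pointwise bounds on $A_n$, which gives the stated dependence.
\end{proof}

\section{Discussion}

For tangential flows, conditions~\eqref{eq:BC2} and~\eqref{eq:BC3} are void, and the problem is the one posed in~\cite{HB}, with $\partial_tw=v_\I-(u\cdot\nabla)w_\I+(w_\I\cdot\nabla)u$ at $t=0$.
Theorem~\ref{th:main} then holds on every bounded Lipschitz domain, for every Mach number, and for every nonnegative Lipschitz admittance.
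It shows that the displacement constructed in~\cite{HB} does solve Galbrun's equation, and that the energy estimate needs no additional regularity.

At an inlet, the ``no resonance'' condition appears to require a boundary condition on $\nabla\cdot(\rho w)$.
Theorem~\ref{th:noRes} replaces it by the ordinary differential equation $\partial_t\mu=\rho j^*$.
This extends the analogy with electrodynamics drawn in~\cite{HB}.
In three dimensions, the field $m=\rho w$ satisfies the induction equation
\[
\partial_tm-\nabla\times(u\times m)=\rho v+u\,\delta\rho .
\]
Condition~\eqref{eq:BC3} makes the tangential part of $u\times m$ vanish, as at a perfect conductor.
In the special case $Y=-u_n/c$ and $g=\mu_\I=0$ on the inlet, we get $j^*=0$ and $w^*=0$.
Galbrun's equation is thus also well-posed with zero displacement and prescribed tangential velocity at the inlet.

Theorem~\ref{th:main} has restrictions that we have not removed.
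The openings must be subsonic and uniformly transversal to the flow, and the wall must be rigid next to them.
Subsonicity and rigidity are used in Lemma~\ref{lem:aux} to find a field $a$ that is tangential to the whole boundary and equals $u$ where the wall is soft.
For flows that graze an open boundary, Theorem~\ref{th:general} still supplies a displacement for each solution of the linearized Euler equations, but we do not prove well-posedness of a boundary value problem in that case.

\appendix
\section{Flows of Lipschitz vector fields}
\label{app}

We use Friedrichs's lemma~\cite{Fr44} in the following form.
If $\alpha$ is Lipschitz, $z\in L^2_{\rm loc}$, $\partial_i$ is a partial derivative in space or time, and the subscript $\eps$ denotes mollification, then $\alpha\,\partial_iz_\eps-(\alpha\,\partial_iz)_\eps\to0$ in $L^2_{\rm loc}$.
For $\partial_i=\partial_t$ and mollification in time only, it suffices that $\alpha$ be time-Lipschitz.

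Let $a$ be a bounded Lipschitz vector field on $\R^d\times\R$, and let $Z_t$ be its flow, with $Z_0$ the identity.
On bounded time intervals, the map $(y,t)\mapsto(Z_t(y),t)$ is bi-Lipschitz.
A tilde denotes composition with this map.
The matrix $G=\nabla Z_t$ satisfies $\partial_tG=\widetilde{\nabla a}\,G$ and $\partial_t\det G=\widetilde{\nabla\cdot a}\,\det G$.
Hence $G$, $\det G$, and their inverses are time-Lipschitz, and $\det G>0$.
With $D_a=\partial_t+a\cdot\nabla$, the chain rule gives, for smooth fields,
\begin{equation}
\partial_t\tilde z=\widetilde{D_az},\qquad
\partial_t(G^T\tilde v)+\nabla\tilde h=G^T\big(D_av+(\nabla a)^Tv+\nabla h\big)^{\sim}.
\label{eq:chain}
\end{equation}
By Friedrichs's lemma, these formulas extend to fields in $L^2_{\rm loc}$ for which the right sides belong to $L^2_{\rm loc}$.

\begin{lem}\label{lem:flow}
Suppose that $a$ is tangential, almost everywhere, to the boundary $\Gamma$ of a bounded Lipschitz domain $\Omega$.
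Then $Z_t(\Omega)=\Omega$.
Let $\omega$ be the surface Jacobian, defined by $\int_\Gamma z=\int_\Gamma\omega\,z\circ Z_t$.
On bounded time intervals, $\omega$ lies between two positive constants, and $\omega$ and $\hat n=\omega\tilde n$ are time-Lipschitz.
\end{lem}

\begin{proof}
By the divergence theorem, the indicator function of $\Omega$ satisfies $D_a1_\Omega=0$.
By formula~\eqref{eq:chain}, the sets $Z_t^{-1}(\Omega)$ and $\Omega$ agree up to a null set.
Each of them is the interior of its closure, so they are equal.
Thus $Z_t$ is a bi-Lipschitz map of $\Gamma$ onto itself, which gives the bounds on $\omega$.

For Lipschitz $\zeta$, the divergence theorem and a change of variables give
\[
\int_\Gamma\zeta\,\hat n(t)=\int_\Omega\nabla(\zeta\circ Z_t^{-1})=\int_\Omega(\det G)\,G^{-T}\nabla\zeta .
\]
Hence $|\int_\Gamma\zeta\,(\hat n(t)-\hat n(s))|\lesssim|t-s|\int_\Omega|\nabla\zeta|$.
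We multiply $\zeta$ by $\max(1-\mathrm{dist}(\cdot,\Gamma)/\eps,\,0)$, which does not change the left side, and let $\eps\to0$.
Since $\Gamma$ is Lipschitz, the upper limit of the right side is at most $C|t-s|\int_\Gamma|\zeta|$.
By duality, $\|\hat n(t)-\hat n(s)\|_{L^\infty(\Gamma)}\lesssim|t-s|$.
The same bound follows for $\omega=|\hat n|$.
\end{proof}

\end{document}
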